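\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sums of proper divisors in sparse sets]{On sums of proper divisors which lie in a sparse set or are $k$-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s(n)$ be the sum of the proper divisors of $n$ and let $\ep$ be a positive number. We prove that if $\cA$ is any set of at most $x^{1-\ep}$ integers then $s(n)$ lies in $\cA$ for only $o(x)$ of the integers $n\le x$. This establishes a conjecture of Erd\H{o}s, Granville, Pomerance and Spiro for every set which is sparse by a power. We deduce the conjecture of Pollack and Singha Roy that, for each $k\ge2$ and almost all $n$, the integer $s(n)$ is $k$-free exactly when $n$ is. The proofs use Vojta's height inequality, which we take from a recent preprint of OpenAI.
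\end{abstract}

\maketitle

\section{Introduction}

Let $n$ be a positive integer, let $\sigma(n)$ be the sum of its positive divisors and put $s(n)=\sigma(n)-n$. We write $|\cS|$ for the number of elements of a finite set $\cS$, and we say that a property holds for almost all $n$ if the exceptions have asymptotic density zero. In 1990 Erd\H{o}s, Granville, Pomerance and Spiro \cite{EGPS} conjectured that if a set $\cA$ of positive integers has density zero then
\begin{equation}\label{egps}
|\{n\le x: s(n)\in\cA\}|=o(x).
\end{equation}
This is known for several sets with arithmetic structure. Pollack \cite{Pol} treated the primes, Troupe \cite{Tro} the sums of two squares, and Benli, Cesana, Dartyge, Dombrowsky and Thompson \cite{BCDDT} the integers with missing digits. For sets about which nothing is assumed except their size, Pollack, Pomerance and Thompson \cite{PPT} proved in 2018 that (\ref{egps}) holds when the counting function of $\cA$ is at most $x^{1/2+o(1)}$.

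Let $k\ge 2$ be an integer, and call an integer $k$-free if no $k$-th power of a prime divides it. Pollack and Singha Roy \cite{PR} conjectured that for almost all $n$
\begin{equation}\label{kfree}
n\text{ is $k$-free}\quad\Longleftrightarrow\quad s(n)\text{ is $k$-free},
\end{equation}
and they proved this for $k\ge4$. The difficulty for smaller $k$ is to show that $s(n)$ is rarely divisible by the $k$-th power of a large prime.

We shall replace the exponent $1/2$ of \cite{PPT} by any exponent less than $1$.

\begin{theorem}\label{MT1}
Let $\ep$ be a positive number. Then (\ref{egps}) holds as $x\to\infty$, uniformly over all sets $\cA$ of integers with $|\cA|\le x^{1-\ep}$.
\end{theorem}

Since $s(n)\le x(1+\log x)$ for $n\le x$, it follows that the preimage of any set with counting function $O(x^{1-\ep})$ has density zero. Theorem \ref{MT1} does not reach sets with counting function $x^{1-o(1)}$, so it falls short of the full conjecture of \cite{EGPS}. It does suffice to settle the conjecture of \cite{PR}.

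\begin{theorem}\label{MT2}
Let $k\ge2$ be an integer. Then (\ref{kfree}) holds for almost all $n$. In particular the set of $n$ for which $s(n)$ is squarefree has density $6/\pi^2$.
\end{theorem}

Both results come from a bound for the number of times that $s$ repeats a value.

\begin{theorem}\label{MT3}
Let $\ep$ be a positive number. For all sufficiently large $x$ there is a set $\cN$, containing all but at most $\ep x$ of the positive integers up to $x$, on which $s$ takes no value more than $x^{\ep}$ times.
\end{theorem}

The proofs have one deep ingredient. This is the height inequality conjectured by Vojta \cite{Voj}, a proof of which is given in the preprint \cite{OAI} of 11 December 2026. We quote the case that we need as Lemma \ref{vojta}, and we have not checked its proof. A reader who does not wish to rely on \cite{OAI} should regard Theorems \ref{MT1}, \ref{MT2} and \ref{MT3} as conditional on Vojta's conjecture for rational points over $\bQ$. Our argument gives no rate of decay in (\ref{egps}).

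Once the small prime factors of $n$ are fixed, $s(n)$ is a multilinear polynomial $F$ in the large ones. We apply Vojta's inequality twice. The first application shows that a level set of $F$ has few integer points at which there is no short integer tangent vector. The second shows, by induction on the number of variables, that short tangent vectors are rare. Each time we apply the inequality to long tuples of solutions, in order to obtain bounds which are uniform in the parameters. This use of fibre powers goes back to Caporaso, Harris and Mazur \cite{CHM}. McKinnon \cite{McK} showed that Vojta's inequality makes rational points repel one another and so bounds their number, and the lattice of tangent vectors at a rational point was studied by Peyre \cite{Pey}. For other recent applications of \cite{OAI} see \cite{Bou} and \cite{Man}.

\section{Preliminary lemmas}

For $z\in\bR^N$ put $|z|=\max|z_i|$. Given positive weights $R=(R_1,\dots,R_N)$ we give $\bR^N$ the Euclidean norm
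\[
\|v\|_R=\Big(\sum_{i=1}^N (v_i/R_i)^2\Big)^{1/2},
\]
and we give its exterior powers the induced norms. The determinant $\det_R M$ of a lattice $M$, of any rank, is the norm of the exterior product of a basis. It is $1$ if $M=0$.

We need three facts from the geometry of numbers; see \cite{Cas}. The implied constants depend only on $N$. First, by Minkowski's theorem, if $M$ has rank $g$ and its non-zero vectors have norm at least $\lambda$ then
\begin{equation}\label{mink}
\det\nolimits_R M\gg\lambda^g .
\end{equation}

Secondly, if $M_0$ is a primitive sublattice of $M$ then $\det_RM$ is the product of $\det_RM_0$ and the determinant of the projection of $M$ orthogonal to $M_0$. Suppose in particular that $M\subset\bZ^N$, that $M_0$ consists of the vectors of $M$ whose coordinates with index in a set $I$ vanish, and that $R_i\ge1$ for $i\in I$. Then
\begin{equation}\label{proj}
\det\nolimits_R M\ge\det\nolimits_R M_0\prod_{i\in I}R_i^{-1}.
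\end{equation}
Indeed, projecting further onto the coordinates in $I$ cannot increase the determinant, and the image has a non-zero integer Pl\"ucker coordinate.

Thirdly, $M$ has a reduced basis $v_1,\dots,v_g$. Here $v_1$ is a shortest non-zero vector, the norms of the $v_i$ are non-decreasing, and their product is $O(\det_RM)$. For each $u$ the exterior products $v_I$ with $|I|=u$ form a basis of $\Ext^uM$, and for all real numbers $t_I$
\begin{equation}\label{reduced}
\Big\|\sum_I t_Iv_I\Big\|_R\asymp\max_I|t_I|\prod_{i\in I}\|v_i\|_R .
\end{equation}

For $c\in\bZ^N$ let $\iota_c$ denote contraction with the linear form $v\mapsto c\cdot v$. It maps $\Ext^u\bZ^N$ to $\Ext^{u-1}\bZ^N$, it vanishes on $\Ext^0\bZ^N=\bZ$, and $\iota_c^2=0$. If $c\neq0$ and $M=\{v\in\bZ^N:c\cdot v=0\}$ then, on extending a basis of $M$ to a basis of $\bZ^N$, we see that
\begin{equation}\label{kernel}
\{\xi\in\Ext^u\bZ^N:\iota_c\xi=0\}=\Ext^uM .
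\end{equation}

We now state Vojta's inequality. For a divisor $E$ on a projective variety let $h_E$ be an associated logarithmic Weil height. If $E$ is effective and $P$ is a rational point outside its support, let $N(E,P)$ be the sum over all primes of the local Weil functions of $E$ at $P$; see \cite{BG}.

\begin{lemma}\label{vojta}
Let $X$ be a smooth, projective, geometrically irreducible variety over $\bQ$ with canonical divisor $K$. Let $D$ be a reduced simple normal crossings divisor on $X$, let $L$ be an ample divisor and let $\ep>0$. There is a proper closed subset $Z$ of $X$, containing $D$, such that for all $P\in X(\bQ)$ outside $Z$
\[
h_{K+D}(P)\le N(D,P)+\ep h_L(P)+O(1).
\]
\end{lemma}

This is the Main Conjecture of \cite{Voj} over $\bQ$, and it is a special case of Theorem A of \cite{OAI}. We use it only to prove the next lemma.

\begin{lemma}\label{tangent}
Let $W\subset\bA^N$ be an irreducible closed subvariety over $\bQ$ of positive dimension. There is a proper closed subset $W'$ of $W$ with the following property. Every $z\in W\cap\bZ^N$ outside $W'$ is a smooth point of $W$, and its tangent space $T_zW$ satisfies
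\[
\det\nolimits_R(T_zW\cap\bZ^N)\ll_W|z|
\]
for all positive weights with $R_i\ge|z_i|$ for $i=1,\dots,N$.
\end{lemma}

\begin{proof}
We may suppose that $W$ is geometrically irreducible, since otherwise its rational points are not dense. Let $e=\dim W$. By resolution of singularities there is a smooth projective variety $X$, with a birational morphism onto the closure of $W$ in $(\bP^1)^N$, such that the reduced preimage $D$ of $(\bP^1)^N\setminus\bA^N$ is a simple normal crossings divisor. Let $H_i$ be the polar divisor on $X$ of the coordinate $z_i$ and put $H=H_1+\dots+H_N$. Then $H$ is big and has support $D$.

After removing a proper closed subset of $W$ we may assume that $z\ne0$, that $W$ is smooth at $z$ and that $X\to W$ is an isomorphism near $z$. We may also assume that $z_i=0$ only for those coordinates which vanish identically on $W$.

Since $z$ has integer coordinates and $D\le H$ we have $N(D,z)\le O(1)$. Further
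\[
h_H(z)=\sum_{i=1}^N\log\max(1,|z_i|)+O(1).
\]
Fix an ample divisor $L$. As $H$ is big, $h_L(z)\ll1+\log|z|$ outside a proper closed subset. Lemma \ref{vojta} with $\ep$ small therefore gives
\begin{equation}\label{hKD}
h_{K+D}(z)\le\log|z|+O(1)
\end{equation}
outside a proper closed subset.

The form $dz_i$ is a global section of $\Omega^1_X(\log D)\otimes\mathcal O(H_i)$. So for disjoint sets of indices $I$ and $J$ with $|I|=e$ the form
\[
\prod_{i\in J}z_i\ \bigwedge_{i\in I}dz_i
\]
is a global section of $\mathcal O(K+D+H)$. Let $\xi_I$ be the Pl\"ucker coordinates of the primitive lattice $T_zW\cap\bZ^N$. The values of our sections at $z$ are proportional to the numbers $\xi_I\prod_{i\in J}z_i$. These are coprime integers, because the $\xi_I$ are. Away from the base locus, the height of the image of a point under the map defined by a set of sections of $\mathcal O(E)$ is at most $h_E+O(1)$. Hence for every $I$
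\[
\log\Big(|\xi_I|\prod_{i\notin I}\max(1,|z_i|)\Big)\le h_{K+D}(z)+h_H(z)+O(1),
\]
and by (\ref{hKD}) we obtain $|\xi_I|\ll|z|\prod_{i\in I}\max(1,|z_i|)$. If $z_i=0$ for some $i\in I$ then $z_i$ vanishes on $W$, and so $\xi_I=0$. Thus $|\xi_I|\ll|z|\prod_{i\in I}R_i$ for every $I$, which proves the lemma.
\end{proof}

\begin{lemma}\label{dense}
Let $\cZ\subset\bZ^N$ and let $\psi=(\psi_1,\dots,\psi_m)$, with $m\ge1$, consist of rational functions over $\bQ$ which are defined at every point of $\cZ$. Suppose that $\psi(\cZ)$ is Zariski dense in $\bA^m$. Then for infinitely many $z\in\cZ$ there is a lattice $T\subset\bZ^N$ such that
\begin{itemize}
\item[(i)] the differential at $z$ of every polynomial vanishing on $\cZ$ vanishes on $T$;
\item[(ii)] the differential of $\psi$ at $z$ has rank $m$ on $T$;
\item[(iii)] $\det_RT\ll_{\cZ,\psi}|z|$ for all positive weights with $R_i\ge|z_i|$.
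\end{itemize}
\end{lemma}

\begin{proof}
There is an irreducible component $W$ of the Zariski closure of $\cZ$ on which $\psi$ is dominant. It has positive dimension, the set $\cZ\cap W$ is dense in it, and the differential of $\psi|_W$ has rank $m$ on a non-empty open subset. Take $T=T_zW\cap\bZ^N$ and apply Lemma \ref{tangent}.
\end{proof}

\begin{lemma}\label{product}
Let $\cS\subset\bQ^l$. If a non-zero polynomial of degree at most $e$ in $lr$ variables vanishes on $\cS^r$, then a non-zero polynomial over $\bQ$ of degree at most $e$ in $l$ variables vanishes on $\cS$.
\end{lemma}

\begin{proof}
Otherwise evaluation on $\cS$ is an injective linear map on the polynomials of degree at most $e$, and its $r$-th tensor power is injective as well.
\end{proof}

Our last lemma is Theorem 15 of Heath-Brown \cite{HB}.

\begin{lemma}\label{HB}
Let $G\in\bZ[X,Y]$ be absolutely irreducible of degree $d$, let $U,V\ge2$ and let $\ep>0$. Let $Q$ be the maximum of $U^iV^l$ over the monomials $X^iY^l$ which occur in $G$. Then the number of integer zeros of $G$ with $|X|\le U$ and $|Y|\le V$ is
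\[
O_{d,\ep}\Big(Q^{\ep}\exp\Big(\frac{\log U\log V}{\log Q}\Big)\Big).
\]
\end{lemma}

\section{Outline of the proof of Theorem \ref{MT3}}

Fix $\beta$ with $0<\beta<1/4$ and let $x\ge2$. For integers $a$ and $A$ with
\begin{equation}\label{aA}
1\le a<A\le x^2
\end{equation}
and for $j\ge1$ put
\[
F_j(Y_1,\dots,Y_j)=A\prod_{i=1}^j(Y_i+1)-a\prod_{i=1}^jY_i .
\]
This polynomial is multilinear and its coefficients are positive. By a \emph{box} we mean a set
\begin{equation}\label{box}
\cB=\bZ^j\cap\prod_{i=1}^j[B_i,2B_i),\qquad x^\beta\le B_i\le x ,
\end{equation}
and we write $\|\cdot\|_B$ for the norm with weights $B_1,\dots,B_j$. Put $C=3j+2$. Then $F_j$ and its first partial derivatives are at most $x^C$ on $[0,2x]^j$.

Let $0<\delta<\beta/2$. We call a point $y\in\cB$ \emph{$\delta$-good} if every non-zero $v\in\bZ^j$ with $\nabla F_j(y)\cdot v=0$ satisfies $\|v\|_B\ge x^{-\delta}$.

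For $n\le x$ let $a=a(n)$ be the largest divisor of $n$ with no prime factor above $x^\beta$. Let $N_1$ be the number of $n\le x$ for which $a=1$, or $a=n$, or $a>x^{\sqrt\beta}$, or $p^2\mid n$ for some prime $p>x^\beta$. Each remaining $n$ has the form
\[
n=ap_1\cdots p_j,\qquad x^\beta<p_1<\dots<p_j,\qquad 1\le j\le1/\beta,
\]
with $p_1,\dots,p_j$ prime. If we take $A=\sigma(a)$ then (\ref{aA}) holds and
\begin{equation}\label{sF}
s(n)=F_j(p_1,\dots,p_j).
\end{equation}
The point $(p_1,\dots,p_j)$ lies in exactly one box for which every $B_i/x^\beta$ is a power of $2$, and there are $O_\beta((\log x)^{1/\beta})$ such boxes. Let $N_2$ be the number of the remaining $n$ for which this point is not $\delta$-good. Let $\cN$ be the set of those for which it is $\delta$-good, and let $N_3$ be the largest number of times that $s$ takes a single value on $\cN$.

For large $x$ we have
\begin{equation}\label{smooth}
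\sum_{n\le x}\log a(n)\le x\sum_{p\le x^\beta}\frac{\log p}{p-1}\ll\beta x\log x .
\end{equation}
So $a>x^{\sqrt\beta}$ for $O(\sqrt\beta\,x)$ integers $n\le x$. The other integers counted by $N_1$ number $o(x)$. Hence, with an absolute implied constant,
\begin{equation}\label{N1}
N_1\ll\sqrt\beta\,x
\end{equation}
once $x$ is large in terms of $\beta$. In Section \ref{secN2} we prove that
\begin{equation}\label{N2}
N_2=o(x),
\end{equation}
and in Section \ref{secN3} that
\begin{equation}\label{N3}
N_3\ll_{\beta,\delta}x^{\sqrt\beta+2\delta/\beta}(\log x)^{1/\beta}.
\end{equation}
Theorem \ref{MT3} will follow on choosing $\beta$ and $\delta$ small.

\section{An estimate for $N_2$}\label{secN2}

We first consider a linear equation whose coefficients depend linearly on a parameter. We show that if it has a short solution for many values of the parameter, then it has a short polynomial solution in some exterior power.

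\begin{lemma}\label{pencil}
Let $j\ge2$, $C=3j+2$ and $0<\delta<1$. Let $\eta>0$ be sufficiently small in terms of $j$ and $\delta$, and let $x$ be sufficiently large in terms of $j$, $\delta$ and $\eta$. Put $H=\lfloor x^\eta\rfloor$. Let $1\le B_i\le x$ for $i=1,\dots,j$, let $c_0,c_1\in\bZ^j$ satisfy $|c_0|,|c_1|\le x^C$, and put $c(X)=c_0+Xc_1$.

Suppose that for at least $H^{3/4}$ of the integers $h$ with $1\le h\le H$ we have $c(h)\neq0$ and
\begin{equation}\label{short}
c(h)\cdot v=0,\quad 0<\|v\|_B<x^{-\delta}\quad\text{for some }v\in\bZ^j.
\end{equation}
Then there are an integer $u\ge1$ and a non-zero polynomial $\Xi(X)$ with coefficients in $\Ext^u\bZ^j$ such that $\iota_{c(X)}\Xi(X)=0$ and every coefficient of $\Xi$ has norm at most $x^{-\delta/2}$.
\end{lemma}

\begin{proof}
Put $\gamma=\delta/j$. Let $h$ satisfy $c(h)\ne0$ and (\ref{short}), and choose a reduced basis $v_1,\dots,v_{j-1}$ of the lattice of integer solutions of $c(h)\cdot v=0$. Let $u=u(h)$ be the least index for which $u=j-1$ or $\|v_{u+1}\|_B\ge x^\gamma\|v_u\|_B$, and put
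\[
\xi(h)=v_1\wedge\dots\wedge v_u,\qquad M(h)=\{\xi\in\Ext^u\bZ^j:\iota_{c(h)}\xi=0\}.
\]
Then $\xi(h)$ is a primitive vector of $\Ext^u\bZ^j$. Since $\|v_1\|_B<x^{-\delta}$ and $\|v_i\|_B<1$ for $i\le u$, we have
\begin{equation}\label{xismall}
\|\xi(h)\|_B<x^{-\delta}.
\end{equation}
By (\ref{reduced}) and (\ref{kernel}),
\begin{equation}\label{gap}
\operatorname{dist}(\xi,\bR\xi(h))\gg x^\gamma\|\xi(h)\|_B\qquad\text{for all }\xi\in M(h)\setminus\bZ\xi(h).
\end{equation}

\medskip
\emph{The ratios of the coordinates of $\xi(h)$ are algebraic in $h$.} Fix $u$ and two subsets $I,J$ of $\{1,\dots,j\}$ with $u$ elements. Call $h$ admissible if $1\le h\le x^{\gamma/2}$, $c(h)\ne0$, (\ref{short}) holds, $u(h)=u$ and the coordinate $\xi_J(h)$ is not zero. We claim that the points
\begin{equation}\label{points}
\big(h,\ \xi_I(h)/\xi_J(h)\big),\qquad h\text{ admissible},
\end{equation}
lie on a plane curve of degree at most $e$, where $e$ depends only on $j$ and $\delta$.

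Fix an integer $r$ with
\begin{equation}\label{rlarge}
r/2>2j+(2j+1)C/\gamma .
\end{equation}
Let $\cZ$ be the set of all tuples
\[
z=(c_0,c_1,h_1,\dots,h_r,\xi_1,\dots,\xi_r),\qquad \xi_\nu=\xi(h_\nu),
\]
with $h_1,\dots,h_r$ admissible, which arise from some choice of $x\ge2$, of the $B_i$, of $c_0$ and $c_1$, and of the reduced bases. Thus $\cZ$ does not depend on these choices. A tuple which arises from $x$ satisfies $|z|\le x^C$. Let $\psi$ send $z$ to the $r$ pairs $(h_\nu,\xi_{\nu,I}/\xi_{\nu,J})$. By Lemma \ref{product} it is enough to show that $\psi(\cZ)$ is not Zariski dense in $\bA^{2r}$.

Suppose that it is dense, and take $z$ and $T$ from Lemma \ref{dense}. As there are infinitely many such $z$, we may take the corresponding $x$ as large as we please. Give the coordinates of $c_0$ and $c_1$ the weight $x^C$, give each $h_\nu$ the weight $x^{\gamma/2}$, and give the coordinate of $\xi_\nu$ with index set $K$ the weight $\|\xi_\nu\|_B\prod_{i\in K}B_i$. These weights $R$ are allowed in Lemma \ref{dense}(iii). On the block of coordinates belonging to $\xi_\nu$ they give the norm $\|\cdot\|_B/\|\xi_\nu\|_B$.

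Let $T_0$ consist of the vectors of $T$ whose first $2j+r$ coordinates vanish. The equations $\iota_{c_0+h_\nu c_1}\xi_\nu=0$ hold on $\cZ$, so Lemma \ref{dense}(i) shows that
\[
T_0\subset M(h_1)\oplus\dots\oplus M(h_r).
\]
Put $T_1=T_0\cap(\bR\xi_1\oplus\dots\oplus\bR\xi_r)$ and let $g$ be the rank of $T_0/T_1$. The non-zero vectors of $T_1$ have norm at least $1$, because the $\xi_\nu$ are primitive. By (\ref{gap}), the non-zero vectors in the projection of $T_0$ orthogonal to $T_1$ have norm $\gg x^\gamma$. So (\ref{mink}), (\ref{proj}) and Lemma \ref{dense}(iii) give
\[
x^{\gamma g-2jC-r\gamma/2}\ll\det\nolimits_RT\ll x^C .
\]
For large $x$ this forces $g\le r/2+(2j+1)C/\gamma$. Now $\psi$ is unchanged when the $\xi_\nu$ are rescaled, so its differential vanishes on $T_1$. Its rank on $T$ is therefore at most $2j+r+g$, which is less than $2r$ by (\ref{rlarge}). This contradicts Lemma \ref{dense}(ii) and proves the claim.

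\medskip
\emph{The ratios are rational in $h$.} Assume that $\eta\le\gamma/2$. By hypothesis we may choose $u$ and $J$ so that there is a set $\cS$ of $\gg H^{3/4}$ admissible integers in $[1,H]$. Fix $I$. After replacing $\cS$ by a positive proportion of itself, we may suppose that the points (\ref{points}) with $h\in\cS$ are zeros of an irreducible polynomial $G\in\bZ[X,Y]$ of degree at most $e$.

There are more than $e^2$ of these rational points. By B\'ezout's theorem $G$ is absolutely irreducible, and up to a scalar it is the only polynomial of at most its degree which vanishes at all of them. The points have height $x^{O(1)}$, so by Cramer's rule the coefficients of $G$ are at most $x^{O(1)}$ in absolute value.

Let $m$ be the degree of $G$ in $Y$ and let $G_0(X)$ be the coefficient of $Y^m$. Plainly $m\ge1$. The polynomial $G_0(X)^{m-1}G(X,Y/G_0(X))$ has integer coefficients, is absolutely irreducible and is monic of degree $m$ in $Y$. For $h\in\cS$ it vanishes at $X=h$, $Y=G_0(h)\xi_I(h)/\xi_J(h)$, and this value of $Y$ is therefore an integer, of size at most $x^{O(1)}$. Lemma \ref{HB}, in which $Q\ge V^m$, gives $|\cS|\le H^{1/m}x^{o(1)}$. Hence $m=1$.

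We treat each $I$ in turn in this way, and then clear denominators and remove common factors. We obtain a set $\cS$ of $\gg H^{3/4}$ integers and a polynomial $\Xi_0(X)$ with coefficients in $\Ext^u\bZ^j$ such that $\Xi_0(h)$ is proportional to $\xi(h)$ for $h\in\cS$. The coordinates of $\Xi_0$ are coprime in $\bQ[X]$, their coefficients are at most $x^{O(1)}$ in absolute value, and their degrees are at most a number $d$ which depends only on $j$ and $\delta$. The polynomial $\iota_{c(X)}\Xi_0(X)$ vanishes on $\cS$, so it is zero.

\medskip
\emph{Construction of $\Xi$.} By Cramer's rule the ideal of $\bZ[X]$ generated by the coordinates of $\Xi_0$ contains a positive integer $\rho\le x^{O(1)}$. Since $\xi(h)$ is primitive, for $h\in\cS$ we have $\Xi_0(h)=q(h)\xi(h)$, where $q(h)$ is an integer dividing $\rho$. As $\rho$ has $x^{o(1)}$ divisors, there are distinct $h_0,\dots,h_d\in\cS$ at which $q(h)$ takes the same value $q$.

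Put $\Delta=\prod_{i<l}(h_i-h_l)$ and $\Xi=\Delta\Xi_0/q$. By Lagrange interpolation
\[
\Xi(X)=\sum_{i=0}^d\xi(h_i)\,\Delta\prod_{l\ne i}\frac{X-h_l}{h_i-h_l}.
\]
So the coefficients of $\Xi$ lie in $\Ext^u\bZ^j$, and by (\ref{xismall}) they have norm $O(H^{(d+1)^2}x^{-\delta})$. Since $d$ does not depend on $\eta$ we may assume that $(d+1)^2\eta<\delta/2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{fewbad}
Let $j\ge1$ and $0<\delta<\beta/2$. There is a positive number $\kappa=\kappa(j,\beta,\delta)$ such that, uniformly subject to (\ref{aA}) and (\ref{box}), the number of points of $\cB$ which are not $\delta$-good is
\[
O_{j,\beta,\delta}(x^{-\kappa}B_1\cdots B_j).
\]
\end{lemma}

\begin{proof}
We use induction on $j$, and we may suppose that $x$ is large. When $j=1$ every point is $\delta$-good, since $F_1'=A-a\neq0$.

Let $j\ge2$. By the inductive hypothesis it is enough to count the points $(y',y_j)$ for which $y'=(y_1,\dots,y_{j-1})$ is $\delta/(3j)$-good for $F_{j-1}$. Fix such a $y'$ and put
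\[
w=F_{j-1}(y'),\qquad b=\nabla F_{j-1}(y').
\]
As $F_{j-1}$ is multilinear with positive coefficients, we have
\begin{equation}\label{bw}
0<b_iB_i\le b_iy_i\le w\qquad(1\le i<j).
\end{equation}
By (\ref{reduced}) and (\ref{kernel}), for every $u\ge0$,
\begin{equation}\label{lower}
\|\xi\|_B\gg x^{-\delta/3}\qquad\text{if }\xi\in\Ext^u\bZ^{j-1},\ \xi\neq0\text{ and }\iota_b\xi=0 .
\end{equation}

Take $\eta\le\beta$ as in Lemma \ref{pencil} and put $H=\lfloor x^\eta\rfloor$. Cover the range of $y_j$ by $O(B_j/H)$ sets $\{P+1,\dots,P+H\}$, where $P$ is an integer with $0\le P\le2x$. It suffices to show that each of them contains fewer than $H^{3/4}$ values of $y_j$ for which $(y',y_j)$ is not $\delta$-good. Suppose that this fails for some $P$. Since
\[
F_j=Y_jF_{j-1}+A\prod_{i<j}(Y_i+1),
\]
there is a vector $b'\in\bZ^{j-1}$ for which
\[
c(X):=\nabla F_j(y',P+X)=(b'+Xb,\ w).
\]

Let $u$ and $\Xi$ be given by Lemma \ref{pencil}. Write $\Xi=\Xi_1+e_j\wedge\Xi_2$, where $e_j$ is the last standard basis vector and the coefficients of $\Xi_1$ and $\Xi_2$ lie in $\Ext^u\bZ^{j-1}$ and $\Ext^{u-1}\bZ^{j-1}$ respectively. The terms free of $e_j$ in the identity $\iota_{c(X)}\Xi(X)=0$ give
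\[
\iota_{b'+Xb}\,\Xi_1(X)=-w\,\Xi_2(X).
\]
In particular $\Xi_1\ne0$. Let $m$ be the degree of $\Xi_1$, let $\zeta$ be its leading coefficient, and let $\theta$ be the coefficient of $X^{m+1}$ in $\Xi_2$. Then
\[
\iota_b\zeta=-w\theta,\qquad \|\zeta\|_B\le x^{-\delta/2}.
\]
By (\ref{bw}) the operator $\iota_b$ has norm at most $w\sqrt j$, and so $\|\theta\|_B\le\sqrt j\,x^{-\delta/2}$. If $\theta=0$ then $\zeta$ contradicts (\ref{lower}). If $\theta\ne0$ then $\iota_b\theta=-\iota_b^2\zeta/w=0$, and $\theta$ contradicts (\ref{lower}). This completes the induction.
\end{proof}

A box which contains the point $(p_1,\dots,p_j)$ attached to an integer $n\le x$ has $B_1\cdots B_j\le x/a$. On summing the bound of Lemma \ref{fewbad} over $j$, over the boxes and over $a$, we find that for some $\kappa=\kappa(\beta,\delta)>0$
\[
N_2\ll_{\beta,\delta}(\log x)^{1/\beta}\sum_{a\le x}\frac{x^{1-\kappa}}{a}.
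\]
This proves (\ref{N2}).

\section{An estimate for $N_3$}\label{secN3}

\begin{lemma}\label{fibre}
Let $j\ge1$ and $0<\delta<\beta/2$. Uniformly subject to (\ref{aA}) and (\ref{box}), and uniformly in the integer $t$, the number of $\delta$-good points $y\in\cB$ with $F_j(y)=t$ is $O_{j,\beta,\delta}(x^{2j\delta})$.
\end{lemma}

\begin{proof}
Divide $\cB$ into $O(x^{2j\delta})$ cells with sides at most $x^{-2\delta}B_i$. Consider a cell which contains a $\delta$-good solution $y_0$, and let $\cS$ be the set of differences $y-y_0$, where $y$ runs over the $\delta$-good solutions in that cell. We shall show that $|\cS|=O_{j,\beta,\delta}(1)$.

Fix an integer $r$ with
\begin{equation}\label{rlarge2}
\delta(r-j-3)>C(j+4).
\end{equation}
Let $\cZ$ be the set of all tuples
\[
z=(A,a,t,y_0,w_1,\dots,w_r),\qquad w_1,\dots,w_r\in\cS,
\]
which arise from some choice of $x\ge2$, $A$, $a$, $t$, the box, the cell and $y_0$. A tuple which arises from $x$ satisfies $|z|\le x^C$. Fix $i$ with $1\le i\le j$, and let $\psi$ send $z$ to the $i$-th coordinates of $w_1,\dots,w_r$.

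Suppose that $\psi(\cZ)$ is Zariski dense in $\bA^r$, and take $z$ and $T$ from Lemma \ref{dense} with $x$ large. By part (ii) of that lemma the rank of $T$ is at least $r$. Give the first $j+3$ coordinates the weight $x^C$, and give the $l$-th coordinate of each $w_\nu$ the weight $x^{-2\delta}B_l$.

Let $T_0$ consist of the vectors of $T$ whose first $j+3$ coordinates vanish. It has rank at least $r-j-3$. The equations $F_j(y_0+w_\nu)=t$ are polynomial equations in $z$ which hold on $\cZ$. So by Lemma \ref{dense}(i) a non-zero vector of $T_0$ has, for some $\nu$, a non-zero block $v\in\bZ^j$ with
\[
\nabla F_j(y_0+w_\nu)\cdot v=0 .
\]
Since $y_0+w_\nu$ is $\delta$-good, the norm of that vector is at least $x^{2\delta}\|v\|_B\ge x^\delta$. By (\ref{mink}), (\ref{proj}) and Lemma \ref{dense}(iii),
\[
x^{\delta(r-j-3)-C(j+3)}\ll\det\nolimits_RT\ll x^C,
\]
and for large $x$ this contradicts (\ref{rlarge2}).

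Thus $\psi(\cZ)$ lies in a hypersurface whose degree depends only on $j$, $\beta$ and $\delta$. By Lemma \ref{product} the $i$-th coordinate takes $O_{j,\beta,\delta}(1)$ values on $\cS$. This holds for every $i$, and the lemma follows.
\end{proof}

An integer $n\in\cN$ is determined by $a$ and $(p_1,\dots,p_j)$. There are at most $x^{\sqrt\beta}$ choices for $a$ and $O_\beta((\log x)^{1/\beta})$ choices for the box, and $j\le1/\beta$. So (\ref{N3}) follows from (\ref{sF}) and Lemma \ref{fibre}.

\section{The proof of Theorems \ref{MT1}, \ref{MT2} and \ref{MT3}}

To prove Theorem \ref{MT3} we may suppose that $\ep<1$. Choose $\beta$ so small that $\sqrt\beta<\ep/3$ and that (\ref{N1}) gives $N_1\le\ep x/2$, and put $\delta=\ep\beta/6$. For large $x$ we have $N_1+N_2\le\ep x$ by (\ref{N2}) and $N_3\le x^\ep$ by (\ref{N3}). The set $\cN$ therefore has the required properties.

Next let $|\cA|\le x^{1-\ep}$, and apply Theorem \ref{MT3} with a positive number $\ep'<\ep/2$ in place of $\ep$. For large $x$ we get
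\[
|\{n\le x:s(n)\in\cA\}|\le\ep'x+|\cA|x^{\ep'}\le\ep'x+x^{1-\ep/2}.
\]
Since $\ep'$ may be taken arbitrarily small, Theorem \ref{MT1} follows.

It remains to prove Theorem \ref{MT2}. As in \cite{PR}, we divide the primes $p$ whose $k$-th power might divide $s(n)$ into ranges. Fix a small positive number $\beta$ and a large number $W$.

Consider first the primes $p\le W$, and let $Q$ be the product of their $k$-th powers. The sum of the reciprocals of the primes $q\equiv-1\pmod Q$ diverges, so almost every $n$ is divisible by such a prime $q$ and not by $q^2$. For these $n$ we have $Q\mid\sigma(n)$. Hence, for $p\le W$, the power $p^k$ divides $s(n)$ if and only if it divides $n$. Moreover only $O(x/W)$ integers $n\le x$ are divisible by the square of a prime larger than $W$. So it remains to count the integers $n$ with $1<n\le x$ for which $p^2\mid s(n)$ for some prime $p>W$.

Suppose next that $W<p\le x^{\beta/4}$. By (\ref{smooth}), all but $O(\beta x)+o(x)$ of the integers $n\le x$ can be written as $n=mP$, where $P$ is a prime with $P>x^\beta$ and $P\nmid m$. Then
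\[
s(n)=Ps(m)+\sigma(m).
\]
Assume that $p^2\mid s(n)$ and put $g=\gcd(s(m),p^2)$. Then $g$ divides $\sigma(m)$, and so it divides $m=\sigma(m)-s(m)$. Further, $P$ lies in a residue class modulo $p^2/g$ which is determined by $m$. This class is reduced, because $P>p$. Since $x/m>x^\beta$ and $p^2\le x^{\beta/2}$, the Brun--Titchmarsh inequality shows that the number of such $n$ is
\[
\ll\sum_{g\mid p^2}\ \sum_{\substack{m\le x\\ g\mid m}}\frac{gx}{\beta mp^2\log x}\ll\frac{x}{\beta p^2}.
\]
The sum of this bound over $p>W$ is $O(x/(\beta W))$.

Finally suppose that $p>x^{\beta/4}$. Then $s(n)$ belongs to the set of positive integers up to $x(1+\log x)$ which are divisible by the square of such a prime. This set has $O(x^{1-\beta/4}\log x)$ elements, so by Theorem \ref{MT1} the number of these $n$ is $o(x)$.

We conclude that the integers for which (\ref{kfree}) fails have upper density
\[
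O\Big(\beta+\frac1{\beta W}\Big).
\]
Letting $W\to\infty$ and then $\beta\to0$ shows that they have density zero. Since the squarefree integers have density $6/\pi^2$, Theorem \ref{MT2} follows.

\end{document}
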